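\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}

\title[Sums of Coefficients of Cusp Forms]{A Short Proof of the Second Moment Asymptotic for Sums of Coefficients of Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_f(n)$ and $S_g(n)$ be the partial sums of the Fourier coefficients of two cusp forms of weight $k$ and level one. Hulse, Kuan, Lowry-Duda and Walker evaluated $\sum S_f(n)\overline{S_g(n)}n^{1-k}e^{-n/X}$ with error $O(X^{1/2+\epsilon})$ by spectrally expanding a double Dirichlet series and showing that several families of poles cancel.

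We give a short proof of their theorem from Parseval's identity, the substitution $z\mapsto -1/z$, Poisson summation, and the spectral gap of the Laplacian. The method also recovers their meromorphic continuation, and it applies to arbitrary level and to half-integral weight.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let
\[
f(z)=\sum_{n\ge1}a(n)e(nz),\qquad g(z)=\sum_{n\ge1}b(n)e(nz),\qquad e(z)=e^{2\pi iz},
\]
be holomorphic cusp forms of the same weight $k$ on a group $\Gamma$, which is $\SL_2(\mathbb{Z})$ until Section~\ref{sec:level}. Our subject is the mean square of
\[
S_f(n):=a(1)+\dots+a(n).
\]

By analogy with the circle problem, one expects $S_f(n)\ll n^{\frac{k-1}{2}+\frac14+\epsilon}$. Hafner and Ivi\'c~\cite{HI} obtained this bound with $\frac13$ in place of $\frac14+\epsilon$. The work of Chandrasekharan and Narasimhan~\cite{CN} confirms the expected exponent in mean square, since it gives
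\[
\sum_{n\le X}|S_f(n)|^2=c_fX^{k+\frac12}+O(X^k\log^2X).
\]
Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} introduced the series
\[
D(s)=D(s,S_f\times S_g):=\sum_{n\ge1}\frac{S_f(n)\overline{S_g(n)}}{n^{s+k-1}}
\]
and used it to show that a smooth weight doubles the power saving.

\begin{theorem}[{\cite[Theorem 1.1]{HKLW}}]\label{thm:main}
Let $f$ and $g$ be weight $k$ cusp forms on $\SL_2(\mathbb{Z})$. For $X\ge1$ and $\epsilon>0$,
\begin{align}
\frac1X\sum_{n\ge1}\frac{S_f(n)\overline{S_g(n)}}{n^{k-1}}e^{-n/X}
&=CX^{\frac12}+O_{f,g,\epsilon}(X^{-\frac12+\epsilon}),\label{eq:main1}\\
\frac1X\sum_{n\ge1}\frac{S_f(n)S_g(n)}{n^{k-1}}e^{-n/X}
&=C'X^{\frac12}+O_{f,g,\epsilon}(X^{-\frac12+\epsilon}),\label{eq:main2}
\end{align}
with
\[
C=\frac{\Gamma(\frac32)}{4\pi^2}\sum_{n\ge1}\frac{a(n)\overline{b(n)}}{n^{k+\frac12}},
\qquad
C'=\frac{\Gamma(\frac32)}{4\pi^2}\sum_{n\ge1}\frac{a(n)b(n)}{n^{k+\frac12}}.
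\]
\end{theorem}

\begin{remark}
In~\cite{HKLW} the exponent is written $-\frac12+\theta+\epsilon$, where $\theta$ measures exceptional eigenvalues. In level one $\theta=0$, so the statements agree.
\end{remark}

The proof in~\cite{HKLW} writes $D(s)$ as a Mellin--Barnes transform of a diagonal and an off-diagonal series, and expands the latter spectrally. Convergence is handled by triple product bounds. The trivial zeros of Maass form $L$-functions remove one family of poles. Repeated contour shifts in the continuous spectrum then produce residual terms which cancel the poles of the diagonal. The same plan is followed in~\cite{LD} and, for lattice points, in~\cite{Sphere,Circle}. Ivi\'c~\cite{Ivic} had earlier treated such smoothed moments in the circle and divisor problems through Bessel series, with larger error terms.

In this paper, we prove Theorem~\ref{thm:main} without any of these steps. Since $S_f(n)$ is the $n$th coefficient of $f(z)/(1-e(z))$, Parseval's identity reduces $D(s)$ to a single integral over the upper half-plane,
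\begin{equation}\label{eq:M}
M(s):=\int_{\HH}V(z)\frac{y^s}{|z|^2}\,\frac{dx\,dy}{y^2},
\qquad V(z):=y^kf(z)\overline{g(z)}.
\end{equation}
In Section~\ref{sec:decomp}, we remove the singularity at $z=0$ by applying $z\mapsto-1/z$ near that point, and use Poisson summation on the smooth kernel which results. In Section~\ref{sec:analytic}, the spectral gap continues each term to $\Re s>\frac12$. One elementary integral, \eqref{eq:K0}, accounts both for the main term and for the absence of a pole at $s=1$. Mellin inversion completes the proof in Section~\ref{sec:moment}. No result of~\cite{HKLW} is used.

The individual tools are classical. Splitting an integral and inverting one half is Riemann's device. Lemma~\ref{lem:I} is a form of Selberg's continuation of Poincar\'e series~\cite{Selberg} (see also~\cite[Appendix]{Sarnak}), and the proof we include is the resolvent argument of Goldfeld and Sarnak~\cite{GS}. The sum of $y^s|z|^{-2}$ over $\Gamma$ is a special case of a kernel studied spectrally, for other purposes, by Diaconu and Goldfeld~\cite{DG} and by Diamantis and O'Sullivan~\cite{DO}. Our contribution is the reduction in Section~\ref{sec:decomp}, after which these tools suffice.

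The last two sections are not needed for Theorem~\ref{thm:main}. Section~\ref{sec:plane} recovers the continuation to $\mathbb{C}$ given in~\cite[\S4]{HKLW}. Section~\ref{sec:level} treats every level and half-integral weight. This extension is anticipated in~\cite[Remark 1.2]{HKLW} and proved there for integral weight and square-free level.

\subsection*{Areas for Further Investigation}

We bound $\Gamma(s)D(s)$ polynomially in vertical strips, which is enough for the weight $e^{-n/X}$. The spectral expansion in~\cite{HKLW} bounds $D(s)$ itself, and that matters for more concentrated weights such as those in~\cite{Short}. We do not prove such a bound here, and it would be interesting to obtain one from~\eqref{eq:M}.

\section{Basic Tools and Notation}

Write $z=x+iy$, $s=\sigma+it$ and $d\mu=y^{-2}dx\,dy$. Let $\FF$ be the standard fundamental domain and $\Pi=\{z\in\HH:0\le x<1\}$. An estimate holds \emph{in strips} if it is uniform for $\frac12+\epsilon\le\sigma\le A$, for each fixed $0<\epsilon<\frac14$ and $A$. Implied constants may depend on $f,g,\epsilon,A$.

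Fix a smooth function $\psi:[0,\infty)\to[0,1]$ with
\[
\psi=1\text{ on }[0,\tfrac12],\qquad \psi=0\text{ on }[2,\infty),\qquad \psi(r)+\psi(1/r)=1.
\]

\subsection{Rankin--Selberg integrals}

The function $V$ is $\Gamma$-invariant, and $V(z)\ll e^{-y}$ on all of $\HH$ because $f$ and $g$ are cuspidal. Let $\kappa$ be the mean value of $V$ on $\FF$. For $h\in\mathbb{Z}$ and $\sigma>1$, put
\[
I_h(s):=\int_\Pi V(z)\,y^se(hx)\,d\mu.
\]
Inserting the Fourier series of $f$ and $g$ gives
\begin{equation}\label{eq:I0}
I_0(s)=\frac{\Gamma(s+k-1)}{(4\pi)^{s+k-1}}\sum_{n\ge1}\frac{a(n)\overline{b(n)}}{n^{s+k-1}}.
\end{equation}

\subsection{Poincar\'e series}\label{ssec:poincare}

For $\alpha>1$, the series $E(z,\alpha)=\sum_{\Gamma_\infty\backslash\Gamma}\Im(\gamma z)^\alpha$ converges locally uniformly and equals $y^\alpha+O_\alpha(y^{1-\alpha})$ on $\FF$. Suppose that $u$ is continuous on $\HH$, has period one, vanishes for $y\ge2$, and satisfies $|u|\le y^\alpha$. By comparison with $E(z,\alpha)$,
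\begin{equation}\label{eq:P}
P[u](z):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}u(\gamma z)\ll_\alpha y^{1-\alpha}\qquad(z\in\FF).
\end{equation}
In particular $P[u]$ is bounded. Unfolding gives $\int_\FF F\,P[u]\,d\mu=\int_\Pi Fu\,d\mu$ for every bounded invariant $F$.

\subsection{The spectral gap}

The Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)$ is self-adjoint on the space of $F\in L^2(\Gamma\backslash\HH)$ for which the distribution $\Delta F$ is also in $L^2$. On functions of mean zero, its spectrum lies in $[\frac14,\infty)$; see~\cite[Chapters 4, 7 and 11]{Iwaniec}. This is the classical fact that $\theta=0$ for $\SL_2(\mathbb{Z})$. For real $r$,
\[
|\tfrac14+r^2-s(1-s)|=|s-\tfrac12+ir|\,|s-\tfrac12-ir|\ge(\sigma-\tfrac12)^2.
\]
Hence, on functions of mean zero, $R(s):=(\Delta-s(1-s))^{-1}$ is holomorphic for $\sigma>\frac12$, and
\begin{equation}\label{eq:R}
\|R(s)\|\le(\sigma-\tfrac12)^{-2}.
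\end{equation}

\section{Decomposition of the Series}\label{sec:decomp}

We first pass from $D(s)$ to $M(s)$, and then from $M(s)$ to the $I_h(s)$.

\begin{proposition}\label{prop:DM}
For $\sigma>\frac32$, both $D(s)$ and $M(s)$ converge absolutely, and
\[
\frac{\Gamma(s+k-1)}{(4\pi)^{s+k-1}}D(s)=\frac{M(s)}{4\pi^2}+B_1(s),
\]
where $B_1$ is holomorphic for $\sigma>\frac12$ and bounded in strips.
\end{proposition}

\begin{proof}
We have $\sum_nS_f(n)e(nz)=f(z)/(1-e(z))$, and likewise for $g$. The Poisson kernels of the disc and the half-plane are related by
\[
\frac{1-e^{-4\pi y}}{|1-e(z)|^2}=\sum_{h\in\mathbb{Z}}e^{-2\pi|h|y}e(hx)=\frac1\pi\sum_{m\in\mathbb{Z}}\frac{y}{|z+m|^2}.
\]
Parseval's identity and the periodicity of $V$ therefore give
\begin{equation}\label{eq:parseval}
y^k\sum_{n\ge1}S_f(n)\overline{S_g(n)}e^{-4\pi ny}
=\int_0^1\frac{V(z)\,dx}{|1-e(z)|^2}
=\frac{y\,J(y)}{\pi(1-e^{-4\pi y})},
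\end{equation}
where $J(y):=\int_{\mathbb{R}}V(z)|z|^{-2}dx$.

Since $V(z)=V(-1/z)\ll e^{-y/|z|^2}$, the integrand of $J$ is $O(\min(x^{-2},y^{-1}))$, and so $J(y)\ll y^{-1/2}$. Also $J(y)\ll e^{-y}/y$. Together these give
\begin{equation}\label{eq:J}
J(y)\ll y^{-\frac12}e^{-y}\qquad(y>0).
\end{equation}
The same bounds hold with $|V|$ in place of $V$, so $M(s)=\int_0^\infty J(y)y^{s-2}dy$ converges absolutely for $\sigma>\frac32$. Integrating~\eqref{eq:parseval} against $y^{s-2}dy$, we find
\begin{equation}\label{eq:Dexact}
\frac{\Gamma(s+k-1)}{(4\pi)^{s+k-1}}D(s)
=\frac1{4\pi^2}\int_0^\infty\frac{4\pi y}{1-e^{-4\pi y}}J(y)y^{s-2}\,dy.
\end{equation}
Absolute convergence of $D(s)$, and with it the termwise integration, follows by positivity when $f=g$, and then by Cauchy--Schwarz in general. Finally, the fraction under the integral is $1+O(y)$, so $B_1(s)$ is an integral whose integrand is $O(y^{\sigma-\frac32}e^{-y})$.
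\end{proof}

Define a smooth function on the whole $z$-plane, vanishing near $0$, by
\[
K_s(z):=\bigl(1-\psi(|z|)\bigr)\bigl(|z|^{-2}+|z|^{2-2s}\bigr).
\]
For $|z|\ge2$ it is a sum of homogeneous functions of degrees $-2$ and $2-2s$, and each differentiation lowers the degree by one. Thus every partial derivative of order $j\ge2$ satisfies, in strips,
\begin{equation}\label{eq:Kbound}
\partial^jK_s(z)\ll_j|s|^j(1+|z|)^{-1-2\epsilon}.
\end{equation}
For $\sigma>\frac32$, put $\widehat K_s(h):=\int_{\mathbb{R}}K_s(x)e(-hx)\,dx$.

\begin{proposition}\label{prop:MI}
For $\sigma>\frac32$,
\begin{equation}\label{eq:MI}
M(s)=\sum_{h\in\mathbb{Z}}\widehat K_s(h)I_h(s)+B_2(s),
\end{equation}
where $B_2$ is holomorphic for $\sigma>\frac12$ and is $O(|s|^2)$ in strips.
\end{proposition}

\begin{proof}
Insert $1=(1-\psi(|z|))+\psi(|z|)$ in~\eqref{eq:M}, and substitute $z\mapsto-1/z$ in the second part. This preserves $V\,d\mu$, turns $\psi(|z|)$ into $1-\psi(|z|)$, and turns $y^s|z|^{-2}$ into $y^s|z|^{2-2s}$. Hence
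\begin{equation}\label{eq:folded}
M(s)=\int_\HH V(z)\,y^sK_s(z)\,d\mu.
\end{equation}
As $K_s$ is even in $y$, Taylor's theorem and~\eqref{eq:Kbound} give
\[
K_s(x+iy)-K_s(x)\ll|s|^2y^2(1+|x|)^{-1-2\epsilon}.
\]
The contribution $B_2(s)$ of this difference to~\eqref{eq:folded} has the stated properties, because $V\ll e^{-y}$. What remains is
\[
\int_\HH Vy^sK_s(x)\,d\mu=\int_\Pi Vy^s\sum_{m\in\mathbb{Z}}K_s(x+m)\,d\mu.
\]
By Poisson summation, the inner sum is the absolutely convergent series $\sum_h\widehat K_s(h)e(hx)$.
\end{proof}

\section{Analytic Behaviour of $I_h(s)$ and $M(s)$}\label{sec:analytic}

We continue the two factors in each term of~\eqref{eq:MI} separately.

\subsection{The automorphic factor}

\begin{lemma}\label{lem:I}
The function $I_h(s)-\delta_{h=0}\,\kappa/(s-1)$ extends holomorphically to $\sigma>\frac12$. It is $O(|s|+h^2)$ in strips, uniformly in $h$.
\end{lemma}

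\begin{proof}
Let $u=\psi(y)y^se(hx)$. For $\sigma>1$, unfolding gives
\begin{equation}\label{eq:split}
I_h(s)=\int_\FF(V-\kappa)P[u]\,d\mu+\kappa\int_\Pi u\,d\mu+\int_\Pi(1-\psi(y))Vy^se(hx)\,d\mu.
\end{equation}
The last two terms add up to $\delta_{h=0}\,\kappa/(s-1)$ plus an entire function which is $O(1)$ in strips. For the first term, compute
\[
v:=(\Delta-s(1-s))u=\bigl(4\pi^2h^2y^2\psi-2sy\psi'-y^2\psi''\bigr)y^se(hx).
\]
This vanishes for $y\ge2$, and it is $O((|s|+h^2)y^2)$ in strips because $\psi'$ is supported in $[\frac12,2]$. By~\eqref{eq:P}, $P[v]$ is an $L^2$-valued holomorphic function of $s$ for $\sigma>\frac12$, with norm $O(|s|+h^2)$ in strips.

For $\sigma>1$, both $P[u]$ and $P[v]$ converge locally uniformly to bounded functions. So $(\Delta-s(1-s))P[u]=P[v]$ as distributions, and $P[u]$ is in the domain of $\Delta$. Since $\Delta$ is real and self-adjoint and $V-\kappa$ has mean zero,
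\begin{equation}\label{eq:resolvent}
\int_\FF(V-\kappa)P[u]\,d\mu=\int_\FF\bigl(R(s)(V-\kappa)\bigr)P[v]\,d\mu.
\end{equation}
The right side is holomorphic for $\sigma>\frac12$. By~\eqref{eq:R} and Cauchy--Schwarz, it is $O(|s|+h^2)$ in strips.
\end{proof}

\subsection{The elementary factor}

For $h\ne0$, four integrations by parts and~\eqref{eq:Kbound} show that
\begin{equation}\label{eq:Kh}
\widehat K_s(h)=\frac1{(2\pi h)^4}\int_{\mathbb{R}}K_s^{(4)}(x)e(-hx)\,dx\ll\frac{|s|^4}{h^4}
\end{equation}
in strips, and this integral is holomorphic for $\sigma>\frac12$.

For $h=0$, the substitution $x\mapsto1/x$ gives $\int_0^\infty(1-\psi(x))x^{-2}dx=\int_0^2\psi(x)\,dx$. Therefore
\begin{equation}\label{eq:K0}
\widehat K_s(0)=2\int_0^2\bigl(\psi(x)+(1-\psi(x))x^{2-2s}\bigr)\,dx+\frac{2^{4-2s}}{2s-3}.
\end{equation}
The integral is entire and bounded in strips. So the only pole of $\widehat K_s(0)$ is at $s=\frac32$, and
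\begin{equation}\label{eq:Kvalues}
\Res_{s=\frac32}\widehat K_s(0)=1,\qquad \widehat K_1(0)=4-4=0.
\end{equation}

\begin{theorem}\label{thm:M}
The function $M(s)$ continues holomorphically to $\sigma>\frac12$, apart from at most a simple pole at $s=\frac32$ with residue $I_0(\frac32)$. In strips, $M(s)\ll|s|^5$ for $|t|\ge1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:I} and~\eqref{eq:Kh}, the terms of~\eqref{eq:MI} with $h\ne0$ are holomorphic and $O(|s|^5h^{-2})$. Their sum is thus holomorphic and $O(|s|^5)$. The term $\widehat K_s(0)I_0(s)$ is $O(|s|)$ for $|t|\ge1$. By~\eqref{eq:Kvalues}, it is regular at $s=1$ and has residue $I_0(\frac32)$ at $s=\frac32$.
\end{proof}

\section{The Smoothed Second Moment}\label{sec:moment}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\epsilon<\frac14$, and also $k\ge12$, since otherwise $f=g=0$. By Proposition~\ref{prop:DM},
\[
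\Gamma(s)D(s)=\frac{(4\pi)^{s+k-1}}{s(s+1)\cdots(s+k-2)}\Bigl(\frac{M(s)}{4\pi^2}+B_1(s)\Bigr).
\]
By Theorem~\ref{thm:M}, this is $O(|s|^{6-k})=O(|s|^{-6})$ in strips for $|t|\ge1$. Its only possible pole in $\sigma>\frac12$ is a simple one at $s=\frac32$, and~\eqref{eq:I0} shows that the residue is $C$. Moving the line of integration to $\sigma=\frac12+\epsilon$, we obtain
\[
\sum_{n\ge1}\frac{S_f(n)\overline{S_g(n)}}{n^{k-1}}e^{-n/X}
=\frac1{2\pi i}\int_{(2)}\Gamma(s)D(s)X^s\,ds
=CX^{\frac32}+O(X^{\frac12+\epsilon}).
\]
This is~\eqref{eq:main1}. For~\eqref{eq:main2}, replace $g$ by $\overline{g(-\bar z)}=\sum\overline{b(n)}e(nz)$, which is again a cusp form of weight $k$ and level one.
\end{proof}

\section{Continuation of $W(s;f,g)$ to the Plane}\label{sec:plane}

The continuation in~\cite{HKLW} is stated for the sum of the diagonal and off-diagonal series,
\[
W(s;f,g):=\sum_{n\ge1}\frac{a(n)\overline{b(n)}}{n^{s+k-1}}
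+\sum_{n>h\ge1}\frac{a(n)\overline{b(n-h)}+a(n-h)\overline{b(n)}}{n^{s+k-1}}.
\]
We recover it by carrying the Taylor expansions above further. Let $\mu_j$ run over a real orthonormal basis of Maass cusp forms, with eigenvalues $\frac14+t_j^2$, and let $\rho$ run over the nontrivial zeros of $\zeta$. Put
\[
\mathfrak{P}:=\tfrac12\mathbb{Z}\cup\{\tfrac12\pm it_j-2n:n\in\mathbb{Z}_{\ge0}\}\cup\{\tfrac\rho2-2n:n\in\mathbb{Z}_{\ge0}\}.
\]

\begin{theorem}[{cf.~\cite[Theorem 4.7]{HKLW}}]\label{thm:W}
The series $D(s)$ and $W(s;f,g)$ continue meromorphically to $\mathbb{C}$, and the poles of $W$ lie in $\mathfrak{P}-1$. In $\sigma>-\frac12$ its only possible pole is a simple one at $s=\frac12$, with residue
\[
\frac{k-\frac12}{4\pi^2}\sum_{n\ge1}\frac{a(n)\overline{b(n)}}{n^{k+\frac12}}.
\]
\end{theorem}

In this section only, we use two further standard facts~\cite[Chapters 3, 4 and 7]{Iwaniec}. First, $w(1-w)\pi^{-w}\Gamma(w)\zeta(2w)E(z,w)$ is entire in $w$ and is $O(y^{\max(\Re w,1-\Re w)+\epsilon})$ on $\FF$, locally uniformly in $w$. Thus $E(z,w)$ has poles only at $w=1$ and $w=\rho/2$. Second, $L^2(\Gamma\backslash\HH)$ is spectrally resolved by the constants, the $\mu_j$, and the $E(z,\frac12+ir)$, $r\in\mathbb{R}$, with measure $dr/4\pi$.

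\begin{lemma}\label{lem:Iplane}
Each $I_h$ continues meromorphically to $\mathbb{C}$. For every compact set there are a constant $B$ and a nonzero polynomial $p$ with zeros in $\mathfrak{P}$, both independent of $h$, such that $p(s)I_h(s)\ll(1+|h|)^B$ on that set.
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge1$. Let $\mathcal{B}$ be the Banach space of continuous invariant functions $Q$ with finite norm $\sup_\FF y^\ell|Q|$. For $Q\in\mathcal{B}$, the function $\widetilde Q(w):=\int_\FF Q\,E(\cdot,w)\,d\mu$ is meromorphic for $-\ell<\Re w<\ell+1$. For $\sigma>\frac12$, the spectral theorem gives
\begin{align*}
\Lambda_s(Q)&:=\int_\FF\bigl(R(s)(V-\kappa)\bigr)Q\,d\mu\\
&=\sum_j\frac{\langle V,\mu_j\rangle\langle Q,\mu_j\rangle}{(s-\frac12)^2+t_j^2}
+\frac1{4\pi i}\int_{(\frac12)}\frac{\widetilde V(1-w)\widetilde Q(w)}{(s-w)(s+w-1)}\,dw.
\end{align*}
By Bessel's inequality, the numerators are absolutely summable and integrable. In particular, the sum is meromorphic on $\mathbb{C}$. Partial fractions and the substitution $w\mapsto1-w$ turn the last term into
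\[
\frac1{2s-1}\cdot\frac1{2\pi i}\int_{(\frac12)}\frac{\Psi(w)}{s-w}\,dw,
\qquad
\Psi(w):=\frac{\widetilde V(1-w)\widetilde Q(w)+\widetilde V(w)\widetilde Q(1-w)}2.
\]
Since $\Psi$ is holomorphic on the contour, this Cauchy integral continues across any bounded part of it. To the left, its continuation is the same integral plus $\Psi(s)$, whose poles there lie at $0$ and the points $\rho/2$. All bounds are linear in the norm of $Q$. So $\Lambda_s$ is meromorphic for $\sigma>-\ell$, with values in the dual of $\mathcal{B}$ and poles in $\mathfrak{P}$.

Now repeat the proof of Lemma~\ref{lem:I} with
\[
u=\psi(y)e(hx)\sum_{j=0}^{\ell}c_jy^{s+2j},
\qquad c_0=1,\quad c_j=\frac{\pi^2h^2}{j(s+j-\frac12)}\,c_{j-1}.
\]
(This truncates the $I$-Bessel function in Niebur's Poincar\'e series~\cite{Niebur}.) The terms of $v=(\Delta-s(1-s))u$ telescope for $y\le\frac12$, leaving $4\pi^2h^2c_\ell\,y^{s+2\ell+2}e(hx)$. Clear the denominator of $c_\ell$, whose zeros lie in $\frac12\mathbb{Z}$. Then, by~\eqref{eq:P}, $P[v]$ becomes a holomorphic $\mathcal{B}$-valued function for $\sigma>-\ell$, with norm locally $O((1+|h|)^{2\ell+2})$. Equations~\eqref{eq:split} and~\eqref{eq:resolvent} become
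\begin{align*}
\sum_{j=0}^{\ell}c_jI_h(s+2j)
&=\Lambda_s(P[v])+\delta_{h=0}\,\kappa\int_0^\infty\psi(y)y^{s-2}dy\\
&\qquad+\sum_{j=0}^{\ell}c_j\int_\Pi(1-\psi(y))Vy^{s+2j}e(hx)\,d\mu.
\end{align*}
The right side continues to $\sigma>-\ell$ with poles and bounds of the required kind. Since $c_0=1$ and $\mathfrak{P}-2\subset\mathfrak{P}$, solving for $I_h(s)$ carries the assertion from $\sigma>1$ to $\sigma>-\ell$ in steps of two. As $\ell$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Locally uniformly for $\sigma>2-\ell$, Taylor's theorem gives
\[
K_s(x+iy)=\sum_{0\le j<\ell}K_{s,j}(x)y^{2j}+O\bigl(y^{2\ell}(1+|x|)^{-2}\bigr).
\]
Here $K_{s,j}(x)$ is smooth in $x$ and entire in $s$, and for $|x|\ge2$ it equals $(-1)^j|x|^{-2-2j}+\binom{1-s}{j}|x|^{2-2s-2j}$. As in Proposition~\ref{prop:MI},
\[
M(s)-\sum_{0\le j<\ell}\,\sum_{h\in\mathbb{Z}}\widehat K_{s,j}(h)I_h(s+2j)
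\]
extends holomorphically to $\sigma>2-\ell$. For $h\ne0$, repeated integration by parts shows that $\widehat K_{s,j}(h)$ is entire and decays faster than any power of $h$, locally uniformly in $s$. As in~\eqref{eq:K0}, the only pole of $\widehat K_{s,j}(0)$ is at $s=\frac32-j$. By Lemma~\ref{lem:Iplane}, $M$ is therefore meromorphic on $\mathbb{C}$ with poles in $\mathfrak{P}$.

The $n$th coefficient of $W$ is $S_f(n)\overline{S_g(n)}-S_f(n-1)\overline{S_g(n-1)}$. Multiplying~\eqref{eq:parseval} by $1-e^{-4\pi y}$ and integrating against $y^{s-2}dy$ thus gives
\[
W(s;f,g)=\frac{(4\pi)^{s+k-1}}{\pi\,\Gamma(s+k-1)}\,M(s+1).
\]
With Theorem~\ref{thm:M} and~\eqref{eq:I0}, this proves the claims about $W$. For $D$, expand $4\pi y/(1-e^{-4\pi y})$ with remainder $O(y^\ell)$. By~\eqref{eq:J}, the right side of~\eqref{eq:Dexact} is then a linear combination of $M(s),\dots,M(s+\ell-1)$ plus a function holomorphic for $\sigma>\frac32-\ell$.
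\end{proof}

\section{Cancellation for Arbitrary Level}\label{sec:level}

Let $\Gamma$ be a congruence subgroup containing $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $f=\sum_{n\ge1}a(n)e(nz)$ and $g=\sum_{n\ge1}b(n)e(nz)$ be cusp forms on $\Gamma$ of positive weight $k\in\frac12\mathbb{Z}$, with the same unitary multiplier system. Write their expansions at the cusp $0$, of width $N$, as
\[
z^{-k}f(-1/z)=\sum_{\nu>0}a^*(\nu)e(\nu z),\qquad z^{-k}g(-1/z)=\sum_{\nu>0}b^*(\nu)e(\nu z),
\]
where $\nu$ runs over a coset of $N^{-1}\mathbb{Z}$.

Let $\theta=\max_j|\Im t_j|$, taken over the Maass cusp forms of weight zero on $\Gamma$. Then $\theta\le\frac7{64}$ by~\cite{KS}. The residual spectrum of a congruence group consists of the constants, so the spectrum of $\Delta$ on functions of mean zero lies in $[\frac14-\theta^2,\infty)$.

\begin{theorem}\label{thm:level}
In this setting, for $X\ge1$ and $\epsilon>0$,
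\[
\frac1X\sum_{n\ge1}\frac{S_f(n)\overline{S_g(n)}}{n^{k-1}}e^{-n/X}
=C^*X^{\frac12}+O_{f,g,\epsilon}(X^{-\frac12+\theta+\epsilon}),
\]
where
\[
C^*=\frac{\Gamma(\frac32)}{4\pi^2}\sum_{\nu>0}\frac{a^*(\nu)\overline{b^*(\nu)}}{\nu^{k+\frac12}}.
\]
\end{theorem}

\begin{proof}
The function $V$ is still $\Gamma$-invariant. The function $V^*(z):=V(-1/z)$ is invariant under a conjugate group, which has the same spectrum. It has period $N$ and the same mean $\kappa$ as $V$. Both functions are $O(e^{-y})$, so Proposition~\ref{prop:DM} holds unchanged. Put
\[
I_h^*(s):=\frac1N\int_0^\infty\!\!\int_0^NV^*(z)\,y^se(hx/N)\,d\mu.
\]
The Poincar\'e series of both groups are majorized by subseries of the level one majorant in Section~\ref{ssec:poincare}, and so are bounded. The bound~\eqref{eq:R} holds with $\sigma-\frac12-\theta$ in place of $\sigma-\frac12$. Hence the proof of Lemma~\ref{lem:I} applies to $I_h$ and $I_h^*$ in $\sigma>\frac12+\theta$.

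Write $K_s=K^\infty+K_s^0$, where the two parts contain $|z|^{-2}$ and $|z|^{2-2s}$ respectively. Each satisfies~\eqref{eq:Kbound}. In~\eqref{eq:folded}, the product $VK_s$ is replaced by $VK^\infty+V^*K_s^0$, so~\eqref{eq:MI} becomes
\[
M(s)=\sum_{h\in\mathbb{Z}}\Bigl(\widehat K^\infty(h)I_h(s)+\widehat K^0_s(h/N)I_h^*(s)\Bigr)+B_2(s).
\]
As before, this continues $M$ to $\sigma>\frac12+\theta$ with polynomial growth, and only the term $h=0$ can have poles. Its residue at $s=1$ is
\[
\kappa\bigl(\widehat K^\infty(0)+\widehat K^0_1(0)\bigr)=\kappa\widehat K_1(0)=0.
\]
Its residue at $s=\frac32$ is $I_0^*(\frac32)$. By the analogue of~\eqref{eq:I0}, the residue of $\Gamma(s)D(s)$ there is $C^*$.

It remains to justify the contour shift when $k$ is small. The function $\Gamma(s)D(s)$ has polynomial growth for $\frac12+\theta+\frac\epsilon2\le\sigma\le2$, and it decays faster than any power of $|t|$ on $\sigma=2$. By the Phragm\'en--Lindel\"of principle, it is $O(|t|^{-2})$ for $\frac12+\theta+\epsilon\le\sigma\le2$ and $|t|\ge1$. We may therefore move the line of integration in Section~\ref{sec:moment} to $\sigma=\frac12+\theta+\epsilon$, which proves the theorem.
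\end{proof}

\end{document}
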